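# Interpolation for restricted tangent bundles from one rational curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** E. Larson proved that the restricted tangent bundle of a general curve in $\mathbb P^r$ satisfies interpolation. We give a short proof with no induction. It uses one explicit rational curve, $t\mapsto[1/P_0(t):\cdots:1/P_r(t)]$, and one exact sequence. The same curve proves Larson's sharp theorem for the twist by $\mathcal O(-1)$.

## 1. Introduction

We work over $\mathbb C$ and write $T$ for the tangent bundle of $\mathbb P^r$. Fix integers $r\ge1$, $g\ge0$ and $d$ with
$$\rho=(r+1)d-rg-r(r+1)\ge0 .$$
By the Brill–Noether theorem [GH], this is the condition for a general curve of genus $g$ to have a nondegenerate map of degree $d$ to $\mathbb P^r$.

Consider pairs $(C,f)$, where $C$ is a smooth curve of genus $g$ and $f\colon C\to\mathbb P^r$ is nondegenerate of degree $d$. The space of such pairs has exactly one irreducible component dominating $M_g$ ([FuL] and [Gi] for $\rho>0$, [EH] for $\rho=0$). As usual, a *general pair* is a general point of this component. We use these results only to give the word "general" its meaning.

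A vector bundle $E$ on $C$ *satisfies interpolation* if $H^1(E)=0$ and, for a general effective divisor $D$ of each degree $n\ge0$,
$$H^0(E(-D))=0\quad\text{or}\quad H^1(E(-D))=0. \tag{$*$}$$

**Theorem 1** (Larson [La]). *For a general pair $(C,f)$, the bundle $f^*T$ satisfies interpolation.*

**Theorem 2** (Larson [La]). *For a general pair $(C,f)$, the bundle $f^*T(-1)$ satisfies interpolation if and only if $d\ge rg+1$.*

Theorem 1 is the main theorem of [La]. It implies that a general $n$-pointed curve has a nondegenerate map of degree $d$ sending its marked points to $n$ given general points of $\mathbb P^r$ exactly when $rn\le(r+1)d-rg+r$.

### Previous work

The case $g=0$ of Theorem 1 is due to Ramella [Ra]. Larson's proof of the general case has two inductions.

- An induction on $d$ treats rational curves by attaching general lines.
- An induction on $g$ attaches rational normal curves at up to $r+2$ general points.

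To carry interpolation through these steps, Larson uses a notion of interpolation for subspaces of $H^0(E)$, a gluing criterion [ALY, Proposition 8.1], and a theorem on sections whose value at a general point lies in a general subspace [At, Theorem 8.1]. Theorem 2 takes a further induction.

This is the simplest earlier proof I know, and its inductions remain the model for the recent extensions by Cela and Lian [CL1, CL2]. In related work, Farkas and Larson [FaL] study the stability of $f^*T$, and Lian [Li] counts the interpolating maps when there are finitely many.

### What is new

The theorems are Larson's; the contribution here is the proof. We put the whole degree on one explicit rational curve that passes many times through each coordinate point. All of the genus comes from joining up branches at those points by contracted copies of $\mathbb P^1$. The inequality $\rho\ge0$ says exactly that there are enough branches.

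This gives, for every $(d,g,r)$ with $\rho\ge0$, an explicit nodal curve with a map to $\mathbb P^r$ on which the groups in $(*)$ can be read off from line bundles on $\mathbb P^1$; see (3) and (4) below. The inductions, the general position arguments, interpolation for subspaces, and the two results from [ALY] and [At] are not needed. We keep the standard reduction to a single nodal example, which is Step 4.

## 2. Proof of Theorem 1

Since $\rho\ge0$, we have $d\ge r$. Put $m=\lfloor d/r\rfloor\ge1$, and write
$$d=m_1+\dots+m_r,\qquad m=m_0\le m_1\le\dots\le m_r\le m+1 .$$
Dividing by $r$, the inequality $\rho\ge0$ reads $g+r+1\le d+d/r$. The left side is an integer, so this is equivalent to
$$g+r+1\ \le\ d+m\ =\ m_0+m_1+\dots+m_r. \tag{1}$$

### Step 1. The rational curve

Let $R=\mathbb P^1$, and identify sections of $\mathcal O_R(k)$ with polynomials in $t$ of degree at most $k$. Choose polynomials $P_0,\dots,P_r$ with $\deg P_i=m_i$ whose product has no repeated root. Put $s_i=\prod_{j\ne i}P_j$.

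Each $s_i$ has degree $d+m-m_i\le d$, so it is a section of $\mathcal O_R(d)$. These sections have no common zero. Indeed, at most one $P_i$ vanishes at any finite point, and $s_0$ does not vanish at $\infty$ because $\deg s_0=d$. Hence
$$\varphi=[s_0:\dots:s_r]=\Big[\frac1{P_0}:\dots:\frac1{P_r}\Big]\colon R\to\mathbb P^r$$
has degree $d$. It sends all $m_i$ roots of $P_i$ to the $i$-th coordinate point $e_i$. In particular, it is nondegenerate.

We claim that
$$\varphi^*T\cong\bigoplus_{i=1}^r\mathcal O_R(d+m_i). \tag{2}$$
Since $m_0\le m_i$, there is a map of bundles
$$\begin{pmatrix}-P_0&P_1&&\\ \vdots&&\ddots&\\ -P_0&&&P_r\end{pmatrix}\colon\ \mathcal O_R(d)^{\oplus(r+1)}\longrightarrow\bigoplus_{i=1}^r\mathcal O_R(d+m_i).$$
Its maximal minors are the sections $\pm s_i$, so it is surjective. It kills $(s_0,\dots,s_r)$, because $P_is_i=P_0s_0$. By the Euler sequence, it therefore factors through
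$$\varphi^*T=\mathcal O_R(d)^{\oplus(r+1)}\big/\,\mathcal O_R\cdot(s_0,\dots,s_r).$$
A surjection between bundles of rank $r$ is an isomorphism, which proves (2).

### Step 2. Adding the genus

By (1), we can choose a nonempty set $\Gamma_i$ of roots of $P_i$, for each $i=0,\dots,r$, so that $\Gamma=\bigcup_i\Gamma_i$ has exactly $g+r+1$ elements. For each $i$, take a new copy $F_i$ of $\mathbb P^1$ and glue $|\Gamma_i|$ distinct points of $F_i$ to the points of $\Gamma_i$. The result
$$X=R\cup F_0\cup\dots\cup F_r$$
is a connected nodal curve with $r+2$ rational components and $g+r+1$ nodes. Its arithmetic genus is $(g+r+1)-(r+2)+1=g$.

Extend $\varphi$ to $f_0\colon X\to\mathbb P^r$ by sending $F_i$ to the point $e_i$. This map is nondegenerate of degree $d$, and the bundle $E=f_0^*T$ is trivial on every $F_i$.

### Step 3. The cohomology

Choose distinct smooth points $p_0,p_1,p_2,\dots$ of $X$, with $p_i\in F_i$ for $i\le r$ and $p_i\in R$ for $i>r$. For $n\ge0$, put $D_n=p_0+\dots+p_{n-1}$. Restriction to the disjoint curves $F_i$ gives an exact sequence
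$$0\to\varphi^*T\big(-\Gamma-D_n|_R\big)\to E(-D_n)\to\bigoplus_{i=0}^r\mathcal O_{F_i}\big(-D_n|_{F_i}\big)^{\oplus r}\to0. \tag{3}$$

Suppose $n\le r+1$. By (2), the left term is a sum of line bundles of degrees $d+m_i-(g+r+1)$, and these are nonnegative by (1). The right term is a sum of line bundles of degree $0$ or $-1$ on copies of $\mathbb P^1$. Hence $H^1(E(-D_n))=0$. In particular, $H^1(E)=0$.

Suppose $n\ge r+1$. The right term is now a sum of copies of $\mathcal O_{\mathbb P^1}(-1)$, so it has no cohomology. Therefore
$$H^j\big(X,E(-D_n)\big)\cong\bigoplus_{i=1}^rH^j\big(\mathbb P^1,\mathcal O(d+m_i-g-n)\big),\qquad j=0,1. \tag{4}$$
The degrees on the right differ by at most one. So either all of them are at most $-1$, and $H^0$ vanishes, or all of them are at least $-1$, and $H^1$ vanishes.

Thus $H^1(E)=0$, and $(*)$ holds for every $D_n$.

### Step 4. Passing to a general curve

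This step is standard; compare [La, Lemma 2.1]. Besides semicontinuity, it uses two facts.

**(a)** Every connected projective nodal curve of arithmetic genus $g$ is a fibre of a flat projective family of nodal curves $\mathcal X\to B$, with $B$ irreducible, whose general fibre is a general smooth curve of genus $g$. To obtain one, add marked points to make the curve stable and take an étale chart of $\overline{\mathcal M}_{g,N}$ [DM, Kn].

**(b)** For such a family, $\operatorname{Hom}_B(\mathcal X,\mathbb P^r\times B)\to B$ is smooth at every map $f$ with $H^1(f^*T)=0$ [Ko, Theorems I.2.17 and II.1.7]. The map $f$ need not be stable.

Call a nondegenerate map $f$ of degree $d$ from a nodal curve *good* if $H^1(f^*T)=0$ and, for every $n$, the bundle $f^*T$ satisfies $(*)$ for some sum $D$ of $n$ distinct smooth points.

Goodness is open in families. Indeed, nondegeneracy is open, and only finitely many $n$ matter: for large $n$ the Euler characteristic is negative, so it is $H^0$ that vanishes, and this persists when more points are added. The finitely many points involved extend étale-locally to sections, and semicontinuity applies.

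By Step 3, $f_0$ is good. Place $X$ in a family as in (a). By (b), every neighbourhood of $f_0$ in the Hom scheme dominates $B$. Hence a general smooth curve of genus $g$ has a good map. The good pairs therefore form a nonempty open subset of the component dominating $M_g$.

Finally, if $C$ is smooth, then $\operatorname{Sym}^nC$ is irreducible. By semicontinuity, $(*)$ for one divisor of degree $n$ implies $(*)$ for a general one. So $f^*T$ satisfies interpolation for a general pair $(C,f)$. ∎

## 3. Proof of Theorem 2

Suppose $d\ge rg+1$. Then $m\ge g$ and $m_r=\lceil d/r\rceil\ge g+1$, so there are enough branches at the single point $e_r$. Let $\Gamma$ consist of $g+1$ roots of $P_r$, and attach just one curve $F_r\cong\mathbb P^1$ to $R$ along $\Gamma$. The curve $X=R\cup F_r$ has arithmetic genus $g$. Define $f_0$ as before.

The bundle $E=f_0^*T(-1)$ is trivial on $F_r$. By (2), it restricts to $\bigoplus_{i=1}^r\mathcal O_R(m_i)$ on $R$. So there is an exact sequence
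$$0\to\bigoplus_{i=1}^r\mathcal O_R(m_i-g-1)\to E\to\mathcal O_{F_r}^{\oplus r}\to0 .$$
Since $m_i\ge g$, we get $H^1(E)=0$. For $n\ge1$, let $D$ consist of $n$ distinct smooth points of $X$, one on $F_r$ and the others on $R$. Twisting the sequence by $-D$ gives
$$H^j\big(X,E(-D)\big)\cong\bigoplus_{i=1}^rH^j\big(\mathbb P^1,\mathcal O(m_i-g-n)\big),$$
and $(*)$ follows as in Step 3.

Twisting the sequence by $f_0^*\mathcal O(1)$ instead shows that $H^1(f_0^*T)=0$, so (b) applies to $f_0$. Step 4, with goodness defined using $f^*T(-1)$, now gives interpolation for a general pair.

The converse is the observation in [La]. The Euler sequence gives $h^0(f^*T(-1))\ge r+1$, while $\chi(f^*T(-1))=d-rg+r$. So $H^1(f^*T(-1))=0$ forces $d\ge rg+1$. ∎

## 4. Remarks

**An example.** Take $(d,g,r)=(4,3,2)$ and general quadratics $P_0,P_1,P_2$. Then $\varphi(R)$ is the Cremona transform of a conic, a plane quartic with nodes at the three coordinate points. The curve $X$ is this quartic with a $\mathbb P^1$ inserted at each node.

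**Other fields.** Steps 1–4 do not use the characteristic. Over any algebraically closed field, and with no input from Brill–Noether theory, they construct a component of the space of pairs that dominates $M_g$ and on which $f^*T$ generically satisfies interpolation.

**Sources of the ingredients.** For $d=r$, the map $\varphi$ is the classical parametrization of a rational normal curve through the coordinate points [Ha, Lecture 1]. The matrix in Step 1 is a Hilbert–Burch matrix for $s_0,\dots,s_r$. For plane rational curves, the link between multiple points and the splitting of $\varphi^*T$ goes back to Ascenzi [As]. The use of singular rational curves to study general curves goes back to Castelnuovo and underlies [GH].

## References

[ALY] A. Atanasov, E. Larson and D. Yang, *Interpolation for normal bundles of general curves*, Mem. Amer. Math. Soc. 257 (2019), no. 1234.

[As] M.-G. Ascenzi, *The restricted tangent bundle of a rational curve in $\mathbb P^2$*, Comm. Algebra 16 (1988), 2193–2208.

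[At] A. Atanasov, *Interpolation and vector bundles on curves*, arXiv:1404.4892.

[CL1] A. Cela and C. Lian, *Interpolation for rational curves with secants*, arXiv:2607.01432.

[CL2] A. Cela and C. Lian, *Brill–Noether existence with secants*, arXiv:2609.26713.

[DM] P. Deligne and D. Mumford, *The irreducibility of the space of curves of given genus*, Publ. Math. IHÉS 36 (1969), 75–109.

[EH] D. Eisenbud and J. Harris, *Irreducibility and monodromy of some families of linear series*, Ann. Sci. École Norm. Sup. (4) 20 (1987), 65–87.

[FaL] G. Farkas and E. Larson, *The minimal resolution property for points on general curves*, arXiv:2209.11308.

[FuL] W. Fulton and R. Lazarsfeld, *On the connectedness of degeneracy loci and special divisors*, Acta Math. 146 (1981), 271–283.

[GH] P. Griffiths and J. Harris, *On the variety of special linear systems on a general algebraic curve*, Duke Math. J. 47 (1980), 233–272.

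[Gi] D. Gieseker, *Stable curves and special divisors: Petri's conjecture*, Invent. Math. 66 (1982), 251–275.

[Ha] J. Harris, *Algebraic Geometry: A First Course*, Springer, 1992.

[Kn] F. Knudsen, *The projectivity of the moduli space of stable curves, II*, Math. Scand. 52 (1983), 161–199.

[Ko] J. Kollár, *Rational Curves on Algebraic Varieties*, Springer, 1996.

[La] E. Larson, *Interpolation for restricted tangent bundles of general curves*, Algebra Number Theory 10 (2016), 931–938; arXiv:1511.04480.

[Li] C. Lian, *Degenerations of complete collineations and geometric Tevelev degrees of $\mathbb P^r$*, arXiv:2308.00046.

[Ra] L. Ramella, *La stratification du schéma de Hilbert des courbes rationnelles de $\mathbb P^n$ par le fibré tangent restreint*, C. R. Acad. Sci. Paris Sér. I Math. 311 (1990), 181–184.
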